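\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\bE{\mathbb E} \def\bF{\mathbb F} \def\bN{\mathbb N} \def\bP{\mathbb P}
\def\bQ{\mathbb Q} \def\bR{\mathbb R} \def\bZ{\mathbb Z}
\def\bh{\mathbf h} \def\by{\mathbf y} \def\bff{\mathbf f} \def\bA{\mathbf A}
\def\cP{\mathcal P} \def\cQ{\mathcal Q} \def\cS{\mathcal S}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Prime factors of integer parts of polynomials]{On the number of prime factors of the integer parts of polynomials}
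\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\omega(\floor{f(n)})$ obeys the Erd\H os--Kac law for every real polynomial $f$ with an irrational nonconstant coefficient. We also determine when the numbers of prime factors attached to several such polynomials are asymptotically independent.

This confirms a conjecture of Yip, which without a Diophantine condition was known for linear $f$ and for $f(x)=\alpha x^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A classical theorem of Erd\H os and Kac \cite{EK} says that $\omega(n)$, the number of distinct primes dividing $n$, is approximately normally distributed. One can ask for the same law along a sequence of integers $A(n)$ of polynomial growth. That is, for $n$ uniform on $\{1,\dots,N\}$, we would like to know whether
\begin{equation}\label{ek}
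\frac{\omega(A(n))-\log\log N}{\sqrt{\log\log N}}\longrightarrow\mathcal N(0,1)
\end{equation}
in distribution as $N\to\infty$.

Halberstam \cite{Hal} proved \eqref{ek} when $A$ is an irreducible integer polynomial, and Banks and Shparlinski \cite{BS} proved it for the Beatty sequences $A(n)=\floor{\alpha n+\beta}$. Let us call $f\in\bR[x]$ \emph{irrational} if at least one of its nonconstant coefficients is irrational. Yip \cite[Conjecture 1.7]{Yip} conjectured that \eqref{ek} holds for $A(n)=\floor{f(n)}$ whenever $f$ is irrational with positive leading coefficient. He observed that this follows from Weyl's inequality if the leading coefficient is irrational of finite type. He also showed that in general the convergence can be arbitrarily slow.

Recently Alexandru, Borgwardt, Faltin and Petritakis \cite{ABFP} settled the case $f(x)=\alpha x^2$ for every irrational $\alpha>0$. Their proof controls sums of quadratic characters over primes by means of the quasi-Riemann hypothesis, in the form of the zero-free half-plane $\re s>11/12$. We prove the conjecture in full, and we need only classical information about zeros of zeta functions.

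\begin{thm}\label{main}
If $f\in\bR[x]$ is irrational, then \eqref{ek} holds for $A(n)=\floor{f(n)}$.
\end{thm}

There are also results on the joint distribution of several sequences. Tanaka \cite{Tan} treated integer polynomials. Crn\v cevi\'c, Hern\'andez, Rizk, Sereesuchart and Tao \cite{CHRST} showed that $\omega(n)$ and $\omega(\floor{\alpha n})$ are asymptotically independent for irrational $\alpha>0$. Yip \cite[Theorem 1.5]{Yip} extended this to any number of Beatty sequences whose slopes have pairwise irrational ratios. We will extend these results to all degrees, with a necessary and sufficient condition.

Suppose that a nonconstant $f\in\bR[x]$ is not irrational, and let $q$ be a common denominator of its nonconstant coefficients. For each $t\in\bZ$, the function $\floor{f(qx+t)}$ agrees on $\bZ$ with the integer polynomial $f(qx+t)-\{f(t)\}$. We call such an $f$ \emph{admissible} if all of these polynomials are irreducible over $\bQ$. We also call every irrational polynomial admissible. In particular, all linear polynomials and all irreducible integer polynomials are admissible.

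\begin{thm}\label{joint}
Let $f_1,\dots,f_s\in\bR[x]$ be admissible and let $n$ be uniform on $\{1,\dots,N\}$. Then
\[\left(\frac{\omega(\floor{f_l(n)})-\log\log N}{\sqrt{\log\log N}}\right)_{1\le l\le s}\]
converges in distribution to the standard Gaussian on $\bR^s$ if and only if, for all $l\ne l'$ and all $\lambda\in\bQ$,
\begin{equation}\label{condition}
\{n\in\bN:\floor{f_l(n)}=\lambda\floor{f_{l'}(n)}\}\quad\text{has density zero.}
\end{equation}
\end{thm}

Theorem \ref{main} is the case $s=1$. If $f_l-\lambda f_{l'}$ is nonconstant, then the set in \eqref{condition} is finite, so Yip's theorem on Beatty sequences is also a special case. As a further example, for every irrational $\alpha$ the five quantities
\[\omega(n),\quad\omega(\floor{\alpha n^2}),\quad\omega(\floor{\alpha n^2}+1),\quad\omega(\floor{\alpha(n+1)^2}),\quad\omega(\floor{\alpha n^3})\]
are asymptotically independent. On the other hand, $f$ and $f+\frac12$ never satisfy \eqref{condition} when $f$ is irrational.

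The rest of the paper is devoted to Theorem \ref{joint}. It would be interesting to have a corresponding result for arbitrary expressions built from polynomials and integer parts, such as $\floor{\alpha n}^3+\floor{\beta n\floor{\gamma n}}$. We do not treat these. Our argument uses the fact that the integer polynomials which model $\floor{f(n)}$ at a given scale differ only in their constant terms.

\section*{Notation}
We write $\{x\}=x-\floor x$ and $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\bZ$. For a vector $\bh$, its maximum norm is $|\bh|$. We put $\omega(0)=0$ and $\omega(-m)=\omega(m)$. The letter $p$ is reserved for primes.

Let $[N]=\{1,\dots,N\}$ and $L=\log\log N$. Unless stated otherwise, $\bP$ and $\bE$ refer to a uniform random $n\in[N]$. Implied constants may depend on the fixed polynomials under discussion. The parameter $N$ is large in terms of these polynomials, and $o(1)$ refers to $N\to\infty$.

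We will often use the bound
\begin{equation}\label{divisors}
\sum_{p\mid R}\frac1p\ll\log L\qquad(R\in\bZ,\ 1\le|R|\le N^{O(1)}),
\end{equation}
which follows by splitting the sum at $p=\log N$.

\section*{Outline of the proof}
To see where the difficulty lies, take $f(x)=\alpha x^2$ and suppose that $0<\alpha-b/q<1/(qN^2)$. For $n\le N$ we then have $\floor{f(n)}=(bn^2-u)/q$, where $u$ is the least nonnegative residue of $bn^2$ modulo $q$. So the sequence is assembled from the polynomials $bx^2-u$. The expected number of prime factors of each one is roughly $\sum_{p\le N}\nu(p)/p$, where $\nu(p)$ counts its roots modulo $p$. This sum is about $2L$ if the polynomial splits into distinct factors, and it could be much smaller than $L$ if there is a Siegel zero. Moreover $q$ may tend to infinity arbitrarily slowly, so averaging over $u$ gives no usable information about most of the primes.

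In general we attach to $f$ and $N$ a height $M$, which measures how well $f$ is approximated by a rational polynomial on $[N]$. When $M\le N^{1/2}$ we write $Q\floor{f(n)}=G(n)+m(n)$, where $G$ is an integer polynomial and $m(n)$ is a small remainder. We then discard the $n$ for which the remainder is degenerate. Holdridge \cite[Section 5]{Hol} uses this technique to study $\gcd(n,\floor{f(n)})$, where the degenerate case is a vanishing residue. In \cite{ABFP} it is the reducible quadratics that are discarded.

We will discard $n$ if $G+m(n)$ is reducible, or if its root field contains one particular quadratic field. By theorems of Stark, Landau and Page, this eliminates all exceptional zeros. For the remaining $n$, the primes above a large power of $M$ can be treated one field at a time. The primes below a small power of $M$ are treated by averaging over $m(n)$, and those in between contribute $O(1)$. This is carried out in Section \ref{roots_section}.

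For several polynomials we must also allow for approximate linear relations among them, as in \cite[Section 3]{Yip}. In Section \ref{cell_section} we choose a maximal subfamily with no relation of small height, and we express the other polynomials in terms of it. This divides $[N]$ into cells. On almost every cell, each $\floor{f_l(n)}$ is a polynomial in variables that are equidistributed to all small moduli coprime to one fixed integer. In Section \ref{final_section} we apply the method of moments on each cell, in the manner of \cite{Hal,GS}.

\section{Heights and equidistribution}
Let $\bff=(f_1,\dots,f_r)$ be a tuple of real polynomials of degree at most $d$. For $\bh\in\bZ^r$, write $\bh\cdot\bff=\sum_j\beta_jx^j$ and put
\[H(\bh)=\max\{|\bh|,\ N\|\beta_1\|,\dots,N^d\|\beta_d\|\}.\]
The \emph{height} of $\bff$ at scale $N$ is
\[M(\bff)=\min_{\bh\ne\mathbf 0}H(\bh).\]
The empty tuple has height $\infty$. If $f$ is a single irrational polynomial, then $M(f)\to\infty$ as $N\to\infty$, because $H(h)\to\infty$ for each fixed $h\ne0$.

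We will show that a large height implies equidistribution, using two standard results.

\begin{lemma}[Weyl]\label{weyl}
There is $C=C(d)\ge1$ with the following property. Let $\phi(x)=\sum_{j=0}^d\phi_jx^j\in\bR[x]$, let $0<\eta\le1/2$, and let $J\subseteq[N]$ be a set of consecutive integers. If $|\sum_{n\in J}e(\phi(n))|\ge\eta N$, then there is an integer $1\le q\le\eta^{-C}$ such that $\|q\phi_j\|\le\eta^{-C}N^{-j}$ for $1\le j\le d$.
\end{lemma}
\begin{proof}
For $J=[N]$ this is \cite[Proposition 4.3]{GT}, after multiplying $q$ by $d!$ to pass from the binomial basis to monomials. A general $J$ is a difference of two initial segments. The sum over one of them, say $[N']$, has modulus at least $\eta N/2$. Then $N'\ge\eta N/2$, and we apply the result to $[N']$.
\end{proof}

\begin{lemma}[Erd\H os--Tur\'an--Koksma, {\cite[Theorem 1.21]{DT}}]\label{etk}
Let $\mathbf x_1,\dots,\mathbf x_k\in(\bR/\bZ)^r$, let $B$ be a box, and let $U\in\bN$. Then
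\[\#\{i:\mathbf x_i\in B\}-k\vol(B)\ll_r\frac kU+\sum_{0<|\bh|\le U}\frac{|\sum_ie(\bh\cdot\mathbf x_i)|}{\prod_j\max\{1,|h_j|\}}.\]
\end{lemma}

\begin{lemma}\label{equi}
There is $c=c(d)\in(0,1/2)$ with the following property. Let $1\le M\le\min\{M(\bff),N\}$, $D\in\bN$ and $t\in\bZ$. Let $J\subseteq[N]$ be a set of consecutive integers and let $B\subseteq[0,D)^r$ be a half-open box. Then
\[\#\{n\in J:n\equiv t\ (\mathrm{mod}\ D),\ \bff(n)\in B+D\bZ^r\}=\frac{|J|\vol(B)}{D^{r+1}}+O_{d,r}(NM^{-c}).\]
When $r=0$ we interpret $\vol(B)$ as $1$.
\end{lemma}
\begin{proof}
Take $c=1/(2C+2)$. The claim is trivial if $r=0$, if $M$ is bounded, or if $D>M^c$, so we exclude these cases. Apply Lemma \ref{etk} with $U=\floor{M^c}$ to the points $\bff(n)/D$ with $n\in J$ and $n\equiv t\pmod D$. We detect this congruence with additive characters. It then suffices to show that
\[\Big|\sum_{n\in J}e\Big(\frac{\bh\cdot\bff(n)+un}{D}\Big)\Big|<NM^{-2c}\qquad(0<|\bh|\le U,\ u\in\bZ).\]
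Suppose that this fails, and let $q\le M^{2Cc}$ be given by Lemma \ref{weyl}. Multiplying the resulting inequalities by $D$ gives $\|q\beta_j\|\le DM^{2Cc}N^{-j}$ for $1\le j\le d$, where $\beta_j$ are the coefficients of $\bh\cdot\bff$. Hence $H(q\bh)\le M^{(2C+1)c}<M$, contradicting $M\le M(\bff)$.
\end{proof}

\section{The major arcs: two upper bounds}
In this section and the next we fix one polynomial $f(x)=\sum_{j=0}^d\alpha_jx^j$ of degree $d\ge1$. We write $A(n)=\floor{f(n)}$ and assume that $A(n)\ne0$ for all $n\in\bN$. Let $M=M(f)$. By Lemma \ref{equi}, for all $D\in\bN$ and $t,b\in\bZ$,
\begin{equation}\label{pair}
\bP\big(n\equiv t,\ A(n)\equiv b\ (\mathrm{mod}\ D)\big)=D^{-2}+O(\min\{M,N\}^{-c}).
\end{equation}

We say that $f$ is on the \emph{major arcs} if $M\le N^{1/2}$. In that case let $Q$ be any positive integer with $H(Q)=M$, and let $b_j$ be the integer nearest to $Q\alpha_j$. Put
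\[G(x)=\sum_{j=1}^db_jx^j,\qquad\eps(x)=Qf(x)-G(x),\qquad m(n)=QA(n)-G(n).\]
Then $Q\le M$ and $b_j\ll M$. Also $b_d\ne0$, since $|Q\alpha_d-b_d|\le N^{-1/2}$. We have $\eps(x)\ll M$ on $[0,N]$, so $m(n)=\eps(n)-Q\{f(n)\}\ll M$ for $n\in[N]$.

Our first bound will let us ignore a sparse set of primes.

\begin{lemma}\label{few}
Uniformly over finite sets $\cS$ of primes,
\[\bE\,\#\{p\in\cS:p\mid A(n)\}\ll1+\sum_{p\in\cS}\frac1p.\]
\end{lemma}
\begin{proof}
Let $w=\min\{M,N\}^{c/2}$. For $p\le w$, summing \eqref{pair} over $t$ gives $\bP(p\mid A(n))\ll1/p$. If $M>N^{1/2}$, then $A(n)$ has only $O(1)$ prime factors above $w$, and we are done.

Suppose that $M\le N^{1/2}$. Only $O(1)$ primes above $N^{1/2}$ divide $A(n)$, and only $O(1)$ primes above $w$ divide $Qb_d$. So it is enough to prove that $\bP(p\mid A(n))\ll1/p$ when $p\le N^{1/2}$ and $p\nmid Qb_d$.

For $n\equiv t\pmod Q$ we have
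\[m(n)=Q\floor*{\frac{G(t)+\eps(n)}Q}-G(t).\]
The interval $[1,N]$ is a union of $O(1)$ intervals on which $\eps$ is monotone. On each of them the integer part above takes $O(1+M/Q)$ values. Thus $[N]$ splits into $O(M)$ progressions of common difference $Q$ on which $m$ is constant. On such a progression of length $\ell$, at most $d(\ell/p+1)$ terms satisfy $p\mid G(n)+m(n)$. Therefore $\bP(p\mid A(n))\ll1/p+M/N\ll1/p$.
\end{proof}

The second bound applies to arbitrary divisors.

\begin{lemma}\label{large}
For every $\eta>0$ there is $V=V(f,\eta)$ such that $\bP(v\mid A(n))\le\eta$ for all integers $v,N\ge V$.
\end{lemma}
\begin{proof}
Fix $B\in\bN$ with $(d+1)B^{-d}<|\alpha_d|$. Suppose that among some $W$ consecutive integers there are more than $dB$ solutions to $v\mid A(n)$. Then we can choose solutions $n_0<\dots<n_d$ among them whose gaps are at least $B$. The $d$th divided difference of $f$ is $\alpha_d$, so
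\[\Big|\sum_{i=0}^d\frac{A(n_i)}{\prod_{j\ne i}(n_i-n_j)}-\alpha_d\Big|\le(d+1)B^{-d}<|\alpha_d|.\]
Multiplying the sum by $\prod_{i<j}(n_j-n_i)$ therefore gives a nonzero multiple of $v$ of modulus at most $2|\alpha_d|W^{d^2}$. So if $v>2|\alpha_d|W^{d^2}$, then $\bP(v\mid A(n))\le dB(1/W+1/N)$. It remains to take $W$ large.
\end{proof}

It follows that the condition \eqref{condition} is automatically uniform in $\lambda$.

\begin{cor}\label{uniform}
Let $f_1,f_2$ be nonconstant, and suppose that $A_i(n)=\floor{f_i(n)}$ is nonzero for $i=1,2$ and all $n\in\bN$. If $\bP(A_1(n)=\lambda A_2(n))\to0$ for every $\lambda\in\bQ$, then
\[\sup_{\lambda\in\bQ}\bP(A_1(n)=\lambda A_2(n))\to0.\]
\end{cor}
\begin{proof}
If $\lambda=u/v$ in lowest terms, the event implies that $u\mid A_1(n)$ and $v\mid A_2(n)$. Given $\eta>0$, Lemma \ref{large} bounds its probability by $\eta$ for all large $N$, unless $\lambda$ lies in a finite set depending on $\eta$. The hypothesis deals with this finite set.
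\end{proof}

\section{The major arcs: counting roots}\label{roots_section}
We now study the polynomials $G(x)+m(n)$. We begin with two lemmas that do not involve $f$. The first is a form of Mertens' theorem which is uniform over number fields, apart from one possible obstruction. Let $r_K(p)$ denote the number of prime ideals of norm $p$ in a number field $K$.

\begin{lemma}\label{mertens}
For all $d\ge2$ and $\Delta\ge3$ there is a quadratic field $K_0=K_0(d,\Delta)$ with the following property. If $K$ has degree $d$, $|\disc K|\le\Delta$ and $K_0\not\subseteq K$, then
\[\sum_{\Delta<p\le z}\frac{r_K(p)-1}p\ll_d1\qquad\text{for all }z\ge\Delta.\]
\end{lemma}
\begin{proof}
We use three known facts.
\begin{enumerate}[(a)]
\item Any zero $\rho$ of $\zeta_K$ for which $1-\re\rho$ and $|\im\rho|$ are both at most $(4\log|\disc K|)^{-1}$ is real \cite[Lemma 3]{Sta}.
\item If $\zeta_K(\beta)=0$ and $1-(4\,d!\log|\disc K|)^{-1}\le\beta<1$, then $\beta$ is a zero of the zeta function of a quadratic subfield of $K$ \cite[Lemma 8]{Sta}.
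\item (Landau--Page.) There is an absolute $c_1>0$ such that at most one real primitive character $\chi$ of conductor at most $\Delta$ has $L(\beta,\chi)=0$ for a real $\beta>1-c_1/\log\Delta$ \cite[Chapter 14]{Dav}.
\end{enumerate}
Let $K_0$ be the quadratic field of the character in (c). If there is no such character, choose $K_0$ arbitrarily. Put $c_0=\min\{c_1,1/(4\,d!)\}$. The discriminant of a subfield of $K$ divides $\disc K$, and $\zeta$ does not vanish on $(0,1)$. So (a)--(c) show that if $K_0\not\subseteq K$, then every zero $\rho$ of $\zeta_K$ satisfies
\begin{equation}\label{zerofree}
|1-\rho|\ge c_0/\log\Delta.
\end{equation}

Let $Z(\sigma)=\log((\sigma-1)\zeta_K(\sigma))$. The Euler product, the bound $0\le r_K(p)\le d$ and Mertens' estimates give
\begin{equation}\label{euler}
Z\Big(1+\frac1{\log u}\Big)=\sum_{p\le u}\frac{r_K(p)-1}p+O_d(1)\qquad(u\ge3).
\end{equation}
The Hadamard factorisation of the completed zeta function gives, for $1<\sigma\le2$,
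\begin{equation}\label{hadamard}
Z'(\sigma)=\sum_\rho\re\frac1{\sigma-\rho}-\frac12\log|\disc K|+O_d(1).
\end{equation}
Here $\rho$ runs over the nontrivial zeros with multiplicity, and every term of the sum is positive.

Let $\sigma_0=1+1/\log\Delta$. Since $\zeta_K$ is decreasing on $(1,\infty)$, we have $Z'(\sigma_0)\le\log\Delta$. So the sum in \eqref{hadamard} is $O_d(\log\Delta)$ at $\sigma=\sigma_0$. For $1<\sigma\le\sigma_0$ we have $|\sigma-\rho|\ge|1-\rho|$, so \eqref{zerofree} gives $|\sigma_0-\rho|\le(1+c_0^{-1})|\sigma-\rho|$. Hence
\[\re\frac1{\sigma-\rho}=\frac{\sigma-\re\rho}{|\sigma-\rho|^2}\ll_d\re\frac1{\sigma_0-\rho}.\]
Thus $Z'\ll_d\log\Delta$ on $(1,\sigma_0]$. Integrating, we get $Z(\sigma_0)-Z(1+1/\log z)\ll_d1$, and the lemma follows from \eqref{euler}.
\end{proof}

The second lemma supplies the local conditions for a sieve. Sieving in this way is a standard approach to Hilbert's irreducibility theorem; see \cite{Coh}.

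\begin{lemma}\label{local}
Let $d\ge2$, let $p\equiv1\pmod d$ be sufficiently large in terms of $d$, and let $g\in\bF_p[x]$ have degree $d$. Then each of the sets
\begin{align*}
\Omega_p^{\mathrm{irr}}&=\{t\in\bF_p:g+t\text{ is irreducible}\},\\
\Omega_p^{\mathrm{root}}&=\{t\in\bF_p:g+t\text{ has a simple root in }\bF_p\}
\end{align*}
has at least $p/(2\,d!)$ elements.
\end{lemma}
\begin{proof}
At least $p-d+1$ points $x\in\bF_p$ have $g'(x)\ne0$, and $g$ takes at least $(p-d+1)/d$ values on them. This proves the claim for $\Omega_p^{\mathrm{root}}$.

Now let $t$ be an indeterminate. Let $E$ be the splitting field of $g(x)+t$ over $\bF_p(t)$, with Galois group $\Gamma\le S_d$. Let $b$ be the leading coefficient of $g$ and let $b\tau^d=-t$. The polynomial $X^d-1$ has $d$ distinct roots $\theta$ in $\bF_p$. By Hensel's lemma, $g(x)+t$ has $d$ roots $x_\theta=\theta\tau+O(1)$ in $\bF_p((\tau^{-1}))$. So $E$ embeds in this field, and $\bF_p$ is algebraically closed in $E$. If $\theta_0$ is a primitive $d$th root of unity, the automorphism $\tau\mapsto\theta_0\tau$ fixes $t$ and sends $x_\theta$ to $x_{\theta\theta_0}$. Hence $\Gamma$ contains a $d$-cycle.

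The extension $E/\bF_p(t)$ is tame, has degree at most $d!$ and has at most $d$ branch points. So $E$ has genus $O_d(1)$. For such an extension with constant field $\bF_p$, the Chebotarev density theorem \cite[Proposition 6.4.8]{FJ} says that the Frobenius lies in a given conjugacy class $\mathcal C$ for $|\mathcal C|p/|\Gamma|+O_d(\sqrt p)$ unramified points $t_0\in\bF_p$. Take $\mathcal C$ to be a class of $d$-cycles, and omit the at most $d-1$ values $t_0$ for which $g+t_0$ is inseparable. For the remaining $t_0$, the polynomial $g+t_0$ is irreducible.
\end{proof}

We can now prove the main result of this section. For $f$ on the major arcs, let $F_n(x)=G(x)+m(n)$, and let $\nu_n(p)$ be the number of roots of $F_n$ in $\bF_p$.

\begin{prop}\label{roots}
Let $f$ be irrational, and let $N\to\infty$ through values for which $f$ is on the major arcs. Let $z=z(N)\ge2$ be arbitrary. Then with probability $1-o(1)$, the polynomial $F_n$ is irreducible over $\bQ$ and
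\[\sum_{\substack{p\le z\\p\nmid Qb_d}}\frac{\nu_n(p)-1}p\ll L^{1/4}.\]
\end{prop}
\begin{proof}
If $d=1$, then $F_n$ is irreducible and the sum vanishes. So suppose that $d\ge2$. Put
\[w=M^{c/10},\qquad\Delta=M^{2d^2},\]
and recall that $M\to\infty$.

Let $D\le w^2$ be coprime to $Q$. For each residue class of $n$ modulo $D$, exactly one class of $A(n)$ puts $m(n)$ in a prescribed class. By \eqref{pair}, $m(n)$ lies in each class with probability $1/D+O(DM^{-c})$. So for any $\psi:\bZ/D\bZ\to\bR$ with $\psi\ll1$,
\begin{equation}\label{m_equi}
\bE\,\psi(m(n))=\frac1D\sum_{t\in\bZ/D\bZ}\psi(t)+O(w^{-6}).
\end{equation}

\emph{The primes $p\le\Delta$.} For $p\nmid Qb_d$, the number of roots of $G+t$ in $\bF_p$ is at most $d$, and its mean over $t\in\bF_p$ is exactly $1$. We apply \eqref{m_equi} with $D=pp'$ to the off-diagonal terms, and obtain
\[\bE\Big(\sum_{\substack{p\le\min\{w,z\}\\p\nmid Qb_d}}\frac{\nu_n(p)-1}p\Big)^2\ll\sum_p\frac1{p^2}+w^{-4}\ll1.\]
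So this sum has modulus at most $L^{1/4}$ with probability $1-O(L^{-1/2})$. The primes $w<p\le\Delta$ contribute $O(1)$ for every $n$, because $\log\Delta\ll\log w$.

\emph{The exceptional set.} Let $\cQ$ be the set of primes $w/2<p\le w$ with $p\equiv1\pmod d$ and $p\nmid Qb_d$. The last condition excludes $O(1)$ primes, so $|\cQ|\to\infty$. Suppose that we are given sets $\Omega_p\subseteq\bF_p$ with $|\Omega_p|\ge p/(2\,d!)$ for $p\in\cQ$. Let
\[X(n)=\#\{p\in\cQ:m(n)\bmod p\in\Omega_p\},\qquad\mu=\sum_{p\in\cQ}\frac{|\Omega_p|}p\gg|\cQ|.\]
By \eqref{m_equi}, we have $\bE(X-\mu)^2\ll|\cQ|+|\cQ|^2w^{-6}\ll|\cQ|$. Chebyshev's inequality gives
\begin{equation}\label{sieve}
\bP(X(n)=0)\ll|\cQ|^{-1}=o(1).
\end{equation}

We apply this twice, using Lemma \ref{local} with $g=G\bmod p$. First take $\Omega_p=\Omega_p^{\mathrm{irr}}$. This shows that $F_n$ is irreducible over $\bQ$ with probability $1-o(1)$. For such $n$, let $K_n=\bQ[x]/(F_n)$.

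Next let $K_0=K_0(d,\Delta)$ be as in Lemma \ref{mertens}. Take $\Omega_p=\Omega_p^{\mathrm{irr}}$ if $p$ splits in $K_0$, and $\Omega_p=\Omega_p^{\mathrm{root}}$ otherwise. Suppose that $K_0\subseteq K_n$ and that $m(n)\bmod p\in\Omega_p$ for some $p\in\cQ$. In the first case $F_n$ is irreducible over $\bQ_p$. Then $K_n\otimes\bQ_p$ is a field, hence so is $K_0\otimes\bQ_p$, and $p$ does not split in $K_0$. In the second case $F_n$ has a root in $\bQ_p$ by Hensel's lemma. Then $K_0$ embeds in $\bQ_p$, so $p$ splits in $K_0$. Both cases are contradictory. Thus $K_0\subseteq K_n$ forces $X(n)=0$, which has probability $o(1)$ by \eqref{sieve}.

\emph{The primes $p>\Delta$.} Suppose that $F_n$ is irreducible and $K_0\not\subseteq K_n$. The monic integer polynomial $F^*(x)=b_d^{d-1}F_n(x/b_d)$ also defines $K_n$. The coefficients of $F_n$ are $O(M)$, so
\[\disc F^*=b_d^{(d-1)(d-2)}\disc F_n\ll M^{d^2-d}.\]
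Therefore $|\disc K_n|\le\Delta$, and no prime $p>\Delta$ divides $Qb_d\disc F^*$. For these primes Dedekind's theorem gives $\nu_n(p)=r_{K_n}(p)$. By Lemma \ref{mertens}, the primes $\Delta<p\le z$ contribute $O(1)$.
\end{proof}

\section{A decomposition into cells}\label{cell_section}
We return to a family $f_1,\dots,f_s$ of degree at most $d$, and write $A_l(n)=\floor{f_l(n)}$. In this section we assume that:
\begin{itemize}
\item each $f_l$ is either irrational or an irreducible integer polynomial of positive degree;
\item $A_l(n)\ne0$ for all $l$ and all $n\in\bN$;
\item the condition \eqref{condition} holds.
\end{itemize}

Let $\Lambda=\ceil{(s+2)^2/c}$ and $\delta_k=\Lambda^{-k}$. For a set $I$ of indices, write $\bff_I=(f_i)_{i\in I}$ and $\bA_I=(A_i)_{i\in I}$. Consider the sets $I$ for which every $f_i$ with $i\in I$ is irrational and
\[M(\bff_I)\ge N^{\delta_{|I|}}.\]
The empty set is one of them. We fix a maximal such set $I$, which may depend on $N$, and put
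\[r=|I|,\qquad T=\ceil{N^{\delta_{r+1}}}.\]
Then $N^{\delta_{s+1}}\le T\le N^{1/2}$ and $T<M(\bff_I)$. Lemma \ref{equi} applies to $\bff_I$ with $M=N^{\delta_r}$, and its error term is $O(NT^{-(s+2)^2})$.

For each $l$ we will choose a relation
\begin{equation}\label{relation}
Q_lf_l=\sum_{i\in I}h_{li}f_i+G_l+\eps_l.
\end{equation}
Here $1\le Q_l\le T$ and $|h_{li}|\le T$ are integers. The polynomial $G_l\in\bZ[x]$ has no constant term and has coefficients $O(T)$. The polynomial $\eps_l\in\bR[x]$ satisfies $\eps_l\ll T$ and $\eps_l'\ll T/N$ on $[0,N]$.

If $l\in I$, we use the relation $f_l=f_l$. If $f_l\in\bZ[x]$, we take $Q_l=1$, $h_{li}=0$ and $\eps_l=f_l(0)$. For any other $l$, the maximality of $I$ gives $M(\bff_{I\cup\{l\}})<T$. Let $\bh$ attain this height. Its $l$th coordinate is nonzero because $M(\bff_I)>T$, and we may suppose it to be positive. Rounding the nonconstant coefficients of $\bh\cdot\bff_{I\cup\{l\}}$ to the nearest integers gives \eqref{relation}.

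We say that $l$ is of the \emph{first kind} if some $h_{li}$ is nonzero, and we let $e_l$ be one such coefficient. Otherwise $l$ is of the \emph{second kind}, and we let $e_l$ be the leading coefficient of $G_l$. If $f_l$ is irrational and $l$ is of the second kind, then $Q_l$ attains the height $M(f_l)<T$. So $f_l$ is on the major arcs, and $Q_l,G_l$ are as in Proposition \ref{roots}. In particular $G_l$ is nonconstant for every $l$ of the second kind.

Define
\begin{align}
m_l(n)&=Q_lA_l(n)-\sum_{i\in I}h_{li}A_i(n)-G_l(n)\label{m1}\\
&=\sum_{i\in I}h_{li}\{f_i(n)\}+\eps_l(n)-Q_l\{f_l(n)\},\label{m2}
\end{align}
so that $m_l(n)\ll T$ on $[N]$. Let $Q=Q_1\cdots Q_s\le T^s$ and $z=\exp(L^{-1/4}\log N)$. Let $\cS$ be the set of primes dividing $Qe_1\cdots e_s$, and let $\cP$ be the set of primes $p\le z$ outside $\cS$. By \eqref{divisors},
\begin{equation}\label{harmonic}
\sum_{p\in\cS}\frac1p\ll\log L,\qquad\sum_{p\in\cP}\frac1p=L+O(\log L).
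\end{equation}

Now divide $[N]$ into $T^2$ sets $J$ of consecutive integers, each of size $N/T^2+O(1)$. Divide $[0,Q)^r$ into half-open cubes $B$ of side $T^{-2}$. A \emph{cell} is a set of the form
\[\{n\in J:n\equiv t\ (\mathrm{mod}\ Q),\ \bff_I(n)\in B+Q\bZ^r\}.\]
The cells partition $[N]$. On a cell, $n$ and $\bA_I(n)$ are constant modulo $Q$, and each $\{f_i(n)\}$ with $i\in I$ is confined to an interval of length $T^{-2}$.

\begin{lemma}\label{cell_equi}
Every cell is nonempty. If $n$ is uniform on a cell and $D\le T$ is coprime to $Q$, then the distribution of $(n,\bA_I(n))$ on $(\bZ/D\bZ)^{r+1}$ is within $O(1/T)$ of the uniform distribution in total variation.
\end{lemma}
\begin{proof}
Let $W=|J|T^{-2r}Q^{-r-1}$, so that $W\gg NT^{-(s+1)(s+2)}$. Consider the elements of the cell for which $(n,\bA_I(n))$ lies in a given class modulo $D$. By the Chinese remainder theorem, these are the $n\in J$ in one class modulo $QD$ for which $\bff_I(n)$ lies in one cube of side $T^{-2}$ modulo $QD$. By Lemma \ref{equi}, their number is
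\[WD^{-r-1}+O(NT^{-(s+2)^2})=W\big(D^{-r-1}+O(T^{-s-2})\big).\]
The case $D=1$ gives the size of the cell. So each of the $D^{r+1}\le T^{s+1}$ classes has probability $D^{-r-1}+O(T^{-s-2})$.
\end{proof}

If every $m_l$ is constant on a cell, we attach to that cell the polynomials
\[\Phi_l(x,\by)=\sum_{i\in I}h_{li}y_i+G_l(x)+m_l\qquad(1\le l\le s).\]
Their coefficients are $O(T)$, and on the cell we have
\begin{equation}\label{model}
Q_lA_l(n)=\Phi_l(n,\bA_I(n)).
\end{equation}
For $l$ of the second kind, $\Phi_l$ is a polynomial in $x$ alone, and we write $\nu_l(p)$ for its number of roots in $\bF_p$.

\begin{lemma}\label{good}
All but $o(N)$ elements of $[N]$ lie in cells with the following properties.
\begin{enumerate}[(i)]
\item Every $m_l$ is constant on the cell.
\item If $l$ is of the second kind, then $\Phi_l$ is irreducible over $\bQ$ and $\sum_{p\in\cP}\nu_l(p)/p=L+O(L^{1/4})$.
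\item No two of $\Phi_1,\dots,\Phi_s$ are proportional.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We need only consider irrational $f_l$ with $l\notin I$, since otherwise $m_l$ is constant on $[N]$. Let $n,n'$ lie in the same cell. By \eqref{m1} we have $m_l(n)\equiv m_l(n')\pmod{Q_l}$. By \eqref{m2},
\[\{f_l(n)\}-\{f_l(n')\}=\frac{m_l(n')-m_l(n)}{Q_l}+O(1/T).\]
If $m_l(n)\ne m_l(n')$, then the two fractional parts differ by at least $1-O(1/T)$, so $\|f_l(n)\|\ll1/T$. If $m_l$ is not constant on a cell, then every $n$ in the cell has such a partner $n'$. By Weyl's theorem $f_l(n)$ is equidistributed modulo $1$. Since $T\to\infty$, these cells contain $o(N)$ integers in total.

(ii) On a cell satisfying (i), we have $\Phi_l=G_l+m_l(n)$ for every $n$ in the cell. For irrational $f_l$, the claim therefore follows from Proposition \ref{roots} and \eqref{harmonic}. If $f_l\in\bZ[x]$, then $\Phi_l=f_l$ is a fixed irreducible polynomial, and we use the prime ideal theorem in place of Proposition \ref{roots}.

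(iii) The nonconstant part of each $\Phi_l$ is nonzero and does not depend on the cell. So for given $l\ne l'$ and $N$, there is at most one rational $\lambda$ for which $\Phi_l=\lambda\Phi_{l'}$ on some cell. On every such cell, \eqref{model} gives $A_l(n)=(\lambda Q_{l'}/Q_l)A_{l'}(n)$. By Corollary \ref{uniform}, this equation has $o(N)$ solutions in $[N]$.
\end{proof}

We call a cell \emph{good} if it satisfies (i)--(iii).

\section{Proof of Theorem \ref{joint}}\label{final_section}
We first compute moments on a good cell, keeping the assumptions and notation of the previous section. For $p\in\cP$, put $\pi_{l,p}=1/p$ if $l$ is of the first kind, and $\pi_{l,p}=\nu_l(p)/p$ otherwise. Then $\pi_{l,p}\le d/p$, and
\begin{equation}\label{mean}
\sum_{p\in\cP}\pi_{l,p}=L+O(L^{1/4}).
\end{equation}
Fix $\mathbf t\in\bR^s$, and for $n$ in a good cell define
\[X(n)=\sum_{l=1}^st_l\sum_{p\in\cP}\big(1_{p\mid A_l(n)}-\pi_{l,p}\big).\]

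\begin{lemma}\label{moments}
Fix $k\in\bN$. Uniformly over good cells, the mean of $(X(n)/\sqrt L)^k$ over the cell tends to the $k$th moment of $\mathcal N(0,t_1^2+\dots+t_s^2)$.
\end{lemma}
\begin{proof}
In this proof $\bE$ refers to the following independent model. For $p\in\cP$, let $(x_p,\by_p)$ be independent and uniform on $\bF_p^{r+1}$. Let $\xi_{l,p}$ be the indicator of $\Phi_l(x_p,\by_p)=0$. Since $p\nmid e_l$, we have $\bE\,\xi_{l,p}=\pi_{l,p}$. Put
\[Y_p=\sum_{l=1}^st_l(\xi_{l,p}-\pi_{l,p}),\qquad Y=\sum_{p\in\cP}Y_p.\]

Expand $X(n)^k$ as a sum over $k$-tuples of primes in $\cP$. By \eqref{model}, each term is a bounded function of $(n,\bA_I(n))$ modulo a squarefree integer $D\le z^k\le T$ coprime to $Q$. By Lemma \ref{cell_equi}, the mean of $X(n)^k$ over the cell is
\[\bE\,Y^k+O(z^k/T)=\bE\,Y^k+o(1).\]
So it remains to compute the moments of $Y$.

Let $l\ne l'$. We claim that there is an integer $R$ with $1\le|R|\le N^{O(1)}$ such that
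\begin{equation}\label{both}
\bE\,\xi_{l,p}\xi_{l',p}\le d/p^2\qquad(p\in\cP,\ p\nmid R).
\end{equation}
Up to interchanging $l$ and $l'$, there are three cases.

Suppose first that the vectors $(h_{li})_{i\in I}$ and $(h_{l'i})_{i\in I}$ are linearly independent. Let $R$ be a nonzero $2\times2$ minor of the matrix that they form. For each value of $x_p$, the two conditions on $\by_p$ then hold together with probability $p^{-2}$.

Suppose next that these vectors are dependent and that $l$ is of the first kind, with $e_l=h_{li}$. Then $\Psi=h_{li}\Phi_{l'}-h_{l'i}\Phi_l$ is a polynomial in $x$ alone. It is nonzero by Lemma \ref{good}(iii), and we let $R$ be one of its nonzero coefficients. The condition $\Psi(x_p)=0$ allows at most $d$ values of $x_p$. For each of them, $\Phi_l(x_p,\by_p)=0$ with probability $1/p$.

Finally, suppose that $l$ and $l'$ are both of the second kind. Then $\Phi_l$ and $\Phi_{l'}$ are irreducible and not proportional, so their resultant $R$ is nonzero. They have no common root modulo any $p\nmid R$. This proves \eqref{both}.

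For $p\mid R$ we use the bound $\bE\,\xi_{l,p}\xi_{l',p}\le d/p$. Together with \eqref{divisors} and \eqref{both}, this shows that $\sum_p\xi_{l,p}$ and $\sum_p\xi_{l',p}$ have covariance $O(\log L)$. By \eqref{mean}, each has variance $L+O(L^{1/4})$. Hence
\[\bE\,Y=0,\qquad\bE\,Y^2=(t_1^2+\dots+t_s^2)L+O(L^{1/4}).\]
The variables $Y_p$ are independent and uniformly bounded, with mean zero and $\bE\,Y_p^2\ll1/p$. So for each $j\ge3$, the $j$th cumulant of $Y_p$ is $O_j(1/p)$, and that of $Y/\sqrt L$ is $O_j(L^{1-j/2})$. Moments are universal polynomials in the cumulants, so the lemma follows.
\end{proof}

The theorem now follows quickly.

\begin{proof}[Proof of Theorem \ref{joint}]
Suppose that \eqref{condition} fails for some $l\ne l'$ and $\lambda=u/v$. The set in question is infinite, so $u\ne0$. For $n$ in this set,
\[|\omega(\floor{f_l(n)})-\omega(\floor{f_{l'}(n)})|\le\omega(uv).\]
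So this inequality holds with probability bounded below along a sequence of $N$. That is impossible if the difference, divided by $\sqrt L$, converges in distribution to $\mathcal N(0,2)$. Thus \eqref{condition} is necessary.

Now assume \eqref{condition}. Let $q$ be a common denominator for the nonconstant coefficients of those $f_l$ which are not irrational. It suffices to prove the limit law on each progression $qn+t$, where $t$ runs over a complete set of residues modulo $q$. We choose these representatives so large that $\floor{f_l(n)}\ne0$ for all $n\ge t$ and all $l$. If $f_l$ is irrational, then so is $f_l(qx+t)$, as we see from the highest irrational coefficient. Otherwise $\floor{f_l(qx+t)}$ is given by an irreducible integer polynomial. The condition \eqref{condition} passes to the progression, and $L$ changes by $o(1)$. We may therefore make the assumptions of Section \ref{cell_section}.

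Let $\mathcal G$ be the union of the good cells, so that $|\mathcal G|=N-o(N)$ by Lemma \ref{good}. We average Lemma \ref{moments} over the good cells and apply the method of moments \cite[Section 30]{Bil}. For $n$ uniform on $\mathcal G$, this shows that $X(n)/\sqrt L$ converges in distribution to $\mathcal N(0,t_1^2+\dots+t_s^2)$.

Each $A_l(n)$ has $O(\log N/\log z)=O(L^{1/4})$ prime factors above $z$. So by \eqref{mean}, for $n\in\mathcal G$,
\[\sum_{l=1}^st_l\big(\omega(A_l(n))-L\big)=X(n)+O\Big(L^{1/4}+\sum_{l=1}^s\#\{p\in\cS:p\mid A_l(n)\}\Big).\]
By Lemma \ref{few} and \eqref{harmonic}, the last sum has mean $O(\log L)$. The error term divided by $\sqrt L$ therefore tends to zero in probability. Hence, for $n$ uniform on $[N]$,
\[\sum_{l=1}^st_l\,\frac{\omega(A_l(n))-L}{\sqrt L}\longrightarrow\mathcal N(0,t_1^2+\dots+t_s^2)\]
in distribution. This holds for every $\mathbf t\in\bR^s$, so the Cram\'er--Wold theorem \cite[Section 29]{Bil} completes the proof.
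\end{proof}

\end{document}
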